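\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\qA}{q_{\mathrm{AMP}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Degree Needed to Surpass Approximate Message Passing\\ in Rank-One Matrix Estimation}
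\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a vector $\theta\in\RR^n$ from $Y=\theta\theta^{\sT}/\sqrt n+Z$, where $Z$ is Gaussian noise and the entries of $\theta$ are drawn independently from a bounded prior with nonzero mean. Montanari and Wein proved that constant-degree polynomials cannot improve on the error of Bayes approximate message passing (AMP). This was recently extended to degree $o(n)$ when the AMP fixed point is stable.

In the stable case we determine, up to constant factors, the degree at which the optimality of AMP ends. It is $n\log^2(2+1/\Delta)$, where $\Delta$ is the free energy gap between the AMP fixed point and the global optimum. In particular, for every $C$ there is an interval of signal strengths on which AMP is statistically suboptimal and yet no polynomial of degree $Cn$ improves on it. When $\Delta=0$, AMP remains optimal up to degree $cn\log^2 n$. Degree $O(n\log^2 n)$ attains the Bayes risk for every bounded prior.
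\end{abstract}

\section{Introduction}

In many high-dimensional estimation problems, the best known efficient algorithm is approximate message passing (AMP), and its error is strictly larger than the Bayes risk. One way to measure how robust such a gap is, initiated in \cite{SW22}, is to ask how large the degree of a polynomial (Low-Deg) estimator must be before it does better. We answer this question, up to constant factors, for rank-one matrix estimation.

We observe
\begin{equation}\label{eq:model}
Y=\frac1{\sqrt n}\theta\theta^{\sT}+Z ,
\end{equation}
where $\theta_1,\dots,\theta_n$ are i.i.d.\ from a fixed prior $\pi$. The matrix $Z$ is symmetric and independent of $\theta$, with independent entries $Z_{ii}\sim\mathsf N(0,2)$ and $Z_{ij}\sim\mathsf N(0,1)$ for $i<j$. The error of an estimator is $\E\|\hat\theta(Y)-\theta\|^2/n$. For $(\Theta,G)\sim\pi\otimes\mathsf N(0,1)$ and $q\ge0$, let $\rho:=\E[\Theta^2]$ and
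\begin{equation}
\psi(q):=\E\log\int e^{x(q\Theta+\sqrt q\,G)-qx^2/2}\,\pi(dx),\qquad \Psi(q):=\frac{q^2}{4}-\psi(q).
\end{equation}
Let $\qA$ be the smallest stationary point of the potential $\Psi$. The following statement collects results from \cite{LM19,MV21,MW25}, in the form given by Montanari and Wein \cite{MW25}.

\begin{theorem}\label{thm:known}
Assume that $\pi$ is sub-Gaussian and $\E[\Theta]\neq0$.
\begin{itemize}
\item[(a)] If $\Psi$ has a unique minimizer $q_{\mathrm{Bayes}}$, then the Bayes risk converges to $\rho-q_{\mathrm{Bayes}}$.
\item[(b)] The limiting error of Bayes AMP is $\rho-\qA$. Polynomials of constant degree come arbitrarily close to this value, and cannot go below it.
\end{itemize}
\end{theorem}

Montanari and Wein expected the lower bound in (b) to extend to degree $n^c$ for all $c<1$. Building on the duality method of Sohn and Wein \cite{SW25}, Li \cite{Li26} reached degree $o(n^{1/60})$. Fu, Jones, Sohn and Wein \cite{FJSW26} reached degree $o(n)$ under the stability condition $\Psi''(\qA)>0$, and $o(n^{1/5})$ without it. They also showed that degree $O_\eps(n)$ comes within $\eps$ of the Bayes risk, for bounded priors at non-exceptional signal strengths. These results leave open what happens from degree $n$ onwards, which is where AMP is overtaken.

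We show that the answer is governed by the \emph{free energy gap}
\begin{equation}
\Delta:=\Psi(\qA)-\min_{q\ge0}\Psi(q).
\end{equation}
The gap is positive in the hard phase and vanishes at the information-theoretic threshold. For bounded priors with nonzero mean and a stable fixed point, we prove the following (see Theorem~\ref{thm:main}).
\begin{itemize}
\item If $\Delta>0$, no estimator of degree $cn\log^2(2+1/\Delta)$ improves on Bayes AMP, while some estimator of degree $Cn\log^2(2+1/\Delta)$ improves on it by a constant.
\item If $\Delta=0$, no estimator of degree $cn\log^2n$ improves on Bayes AMP. Degree $Cn\log^2n$ attains the Bayes risk, whatever the value of $\Delta$.
\end{itemize}
Thus the equivalence of AMP and Low-Deg extends past any given multiple of $n$ on part of the hard phase.

Both bounds come down to analysis in one complex variable. For the upper bound, we apply to a Bayes estimator a function of the Ornstein--Uhlenbeck generator that vanishes at all eigenvalues above $D$. For the lower bound, we follow a polynomial estimator along a line on which the spike is weakened. Beyond the information-theoretic threshold, the part of the estimator that detects the spike must decay exponentially in the distance from the threshold. A polynomial of moderate degree cannot begin such a decay abruptly, so this part is also small slightly before the threshold.

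Section~\ref{sec:main} states the results. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Two technical lemmas and a corollary are proved in the appendices.

\section{Main results}\label{sec:main}

\subsection{Background: AMP}

Bayes AMP enters only through its state evolution map. Define
\[
f_q(y):=\E[\Theta\mid q\Theta+\sqrt q\,G=y],\qquad \SE(q):=\E\big[f_q(q\Theta+\sqrt q\,G)^2\big].
\]
We use the standard identities (see \cite{GWSV11})
\begin{equation}\label{eq:scalar}
\Psi'(q)=\tfrac12\big(q-\SE(q)\big),\qquad \SE'(q)=\E\big[\Var(\Theta\mid q\Theta+\sqrt q\,G)^2\big].
\end{equation}
In particular, $\qA$ is the smallest fixed point of the nondecreasing map $\SE$. The next definition quantifies stability, so that our constants can be uniform as $\Delta\to0$.

\begin{definition}
For $B\ge1$ and $\gamma\in(0,1)$, let $\cP(B,\gamma)$ be the set of priors on $[-B,B]$ such that $\qA\ge\gamma$,
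\[
\SE'(q)\le1-\gamma\ \text{ for }|q-\qA|\le\gamma,\qquad
\SE(q)-q\ge\gamma(\qA-q)\ \text{ for }0\le q\le \qA .
\]
\end{definition}

Such priors have $\E[\Theta]^2=\SE(0)>0$. Conversely, every bounded prior with $\E[\Theta]\ne0$ and $\Psi''(\qA)>0$ lies in some $\cP(B,\gamma)$. For $\pi\in\cP(B,\gamma)$ we have
\begin{equation}\label{eq:contract}
|\SE(q)-\qA|\le(1-\gamma)|q-\qA|\quad\text{and}\quad\Psi(q)\ge\Psi(\qA)\qquad\text{for }0\le q\le\qA+\gamma .
\end{equation}

\subsection{Background: Low-Deg}

Let $\mathsf{LD}(D;n)$ be the set of maps $\hat\theta$ whose $n$ coordinates are polynomials of degree at most $D$ in the entries of $Y$. The coefficients may depend on $n$ and $\pi$. We write
\[
\MMSE_n(D):=\inf_{\hat\theta\in\mathsf{LD}(D;n)}\frac1n\E\|\hat\theta(Y)-\theta\|^2,
\]
and $\MMSE_n(\infty)$ for the Bayes risk. Symmetric matrices carry the inner product $\ip{A}{A'}=\frac12\mathrm{tr}(AA')$, for which $Z$ is a standard Gaussian vector. The signal $X:=\theta\theta^{\sT}/\sqrt n$ then has $\|X\|^2=\|\theta\|^4/(2n)$.

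\subsection{Statement of main results}

\begin{theorem}\label{thm:main}
For every $B,\gamma$ there are constants $c,C>0$ such that the following holds for all $\pi\in\cP(B,\gamma)$. Let
\[
D_*(n):=n\log^2\big(2+\min\{1/\Delta,\,n\}\big).
\]
If $\Delta>0$ and $D_n\ge CD_*(n)$, then
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\MMSE_n(D_n)\le\rho-\qA-\gamma .
\end{equation}
For any $\Delta\ge0$, if $D_n\ge Cn\log^2n$, then
\begin{equation}\label{eq:bayes}
\lim_{n\to\infty}\big\{\MMSE_n(D_n)-\MMSE_n(\infty)\big\}=0 .
\end{equation}
Further, for any $\Delta\ge0$, if $D_n\le cD_*(n)$, then
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\MMSE_n(D_n)\ge\rho-\qA .
\end{equation}
\end{theorem}

Together with Theorem~\ref{thm:known}(b), this gives $\MMSE_n(D_n)\to\rho-\qA$ whenever $D_n\to\infty$ and $D_n\le cD_*(n)$. Along a family of signal strengths, the result takes the following form.

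\begin{corollary}\label{cor:family}
Let $\Theta$ be bounded with $\E[\Theta]\ne0$, and take as prior the law of $\sqrt s\,\Theta$. Suppose that $s_0$ is a first-order transition: at $s=s_0$ we have $\Psi''(\qA)>0$, and $\Psi$ is minimized both at $\qA$ and at another point. Then there are $c,C,\gamma,\eps>0$ such that, for every $s\in(s_0,s_0+\eps)$,
\[
\eqref{eq:lower}\text{ holds if }D_n\le cn\log^2\frac1{s-s_0},\qquad
\eqref{eq:upper}\text{ holds if }D_n\ge Cn\log^2\frac1{s-s_0}.
\]
Such a point $s_0$ exists when $\Theta\sim\mathrm{Bernoulli}(1/200)$.
\end{corollary}

We close this section with some comments.

\paragraph{Degree and running time.} For a prior with finite support, the posterior mean can be computed in time $e^{O(n)}$, with a constant that does not depend on $s$. The degree in Corollary~\ref{cor:family} is not $O(n)$ uniformly in $s$. So the logarithmic slack in the usual correspondence between degree $D$ and time $e^{\tilde\Theta(D)}$ is needed even in this model.

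\paragraph{Other priors and targets.} The proof of \eqref{eq:bayes} applies to any distribution of $\theta$ on $[-B,B]^n$. The proof of \eqref{eq:lower} bounds the squared correlation with $\theta_1\cdots\theta_k$ by $\qA^k+o(1)$ for each fixed $k$. The case $k=2$ gives the corresponding lower bound for estimating $\theta\theta^{\sT}$.

\paragraph{What remains open.} We do not identify the constant in front of $D_*(n)$, or its dependence on $\gamma$ near the algorithmic threshold. We do not treat unbounded or zero-mean priors in the lower bound. When $\Delta=0$, the bound \eqref{eq:lower} goes beyond Theorem~\ref{thm:known}(a) only if $\Psi$ has several minimizers, and we do not compute the Bayes risk in that case.

\section{Proof of Theorem \ref{thm:main}: Upper bound}\label{sec:upper}

The upper bound rests on a dimension-free approximation lemma. We use the theorem of Crouzeix and Palencia \cite{CP17}. It states that if $A$ is an operator on a finite-dimensional complex Hilbert space, and $g$ is holomorphic near the numerical range $\mathsf W(A)=\{\ip{f}{Af}:\|f\|=1\}$, then $\|g(A)\|\le(1+\sqrt2)\sup_{\mathsf W(A)}|g|$.

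\begin{lemma}\label{lem:approx}
Let $Y=X+Z\in\RR^d$, where $\|X\|\le\mu$ and $Z$ is an independent standard Gaussian vector. For $\sigma\in[\mu^{-2},1]$ put $t=e^{-\sigma}$ and $U_\sigma h(y):=\E\, h(ty+\sqrt{1-t^2}\,Z)$. There is an absolute constant $C$ such that, for every integer $D\ge C\mu^2\log^2(2/\sigma)$ and every bounded measurable $h$, some polynomial $p$ of degree at most $D$ satisfies
\[
\|p-U_\sigma h\|_{L^2(Y)}\le5e^{-\sigma\mu^2}\|h\|_{L^2(Y)} .
\]
\end{lemma}

\begin{proof}
Polynomials are dense in $L^2$ of the sum of the laws of $Y$ and $tX+Z$, and $\|U_\sigma h\|_{L^2(Y)}\le\|h\|_{L^2(tX+Z)}$. It therefore suffices to treat a polynomial $h$ of arbitrary degree $M>D$.

Consider $\cN:=-\sum_i\partial_i^2+\ip{y}{\nabla}$ on complex polynomials of degree at most $M$, with the inner product of $L^2(Y)$. Hermite polynomials of degree $j$ are eigenvectors with eigenvalue $j$, and $U_\sigma=e^{-\sigma\cN}$. For $\|f\|=1$, integration by parts in $Z$ gives
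\[
w:=\E[\bar f\,\cN f]=s^2+\omega,\qquad s^2:=\E\|\nabla f\|^2,\qquad|\omega|=\big|\E[\bar f\ip{X}{\nabla f}]\big|\le\mu s .
\]
If $s>0$, then $|w|\le s^2+\mathrm{Re}\,\omega+|\omega|^2/(2s^2)$. So the numerical range of $\cN$ lies in the parabola
\[
\Pi:=\{w:|w|-\mathrm{Re}\,w\le\mu^2/2\}=\{\zeta^2:|\mathrm{Im}\,\zeta|\le\mu/2\}.
\]
The entire function $a(w):=\cosh(\sqrt w/\mu)$ has positive real part on $\Pi$. Hence
\[
b(w):=\prod_{j=D+1}^M\frac{a(j)-a(w)}{a(j)+a(w)}
\]
is holomorphic near $\Pi$, satisfies $|b|\le1$ on $\Pi$, and vanishes at $D+1,\dots,M$.

Let $J:=\lceil\sigma\mu^2\rceil$, $r:=36\mu^2$ and $u:=\sqrt D/\mu$. On the disc $|w|\le r$ we have $|a(w)|\le e^6$. For $C$ large, $b$ has no zeros or poles on this disc, and
\[
|\log b(w)|\le6e^6\sum_{j>D}e^{-\sqrt j/\mu}\le12e^6\mu^2(1+u)e^{-u}\le J .
\]
The $k$-th Taylor coefficient of $1/b$ at $0$ is thus at most $e^Jr^{-k}$ in modulus. Let $Q$ be the sum of the first $3J$ terms of this Taylor series. We claim that
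\begin{equation}\label{eq:symbol}
\big|e^{-\sigma w}\big(b(w)Q(w)-1\big)\big|\le2e^{-J}\qquad\text{for all }w\in\Pi .
\end{equation}
If $|w|\le r/e$, then $|Q-1/b|\le2e^{-2J}$ and $|e^{-\sigma w}|\le e^J$, which gives the claim. Otherwise $v:=e|w|/r\ge1$. Then $|bQ-1|\le1+3Je^Jv^{3J}\le e^{3Jv}$, while $\sigma\mu^2\ge J/2$ gives $|e^{-\sigma w}|\le e^{J-\sigma|w|}\le e^{J-6Jv}$. This proves \eqref{eq:symbol}.

The polynomial $p:=e^{-\sigma\cN}b(\cN)Q(\cN)h$ has degree at most $D$, because $b$ vanishes at all larger eigenvalues. The error bound follows from \eqref{eq:symbol} and the Crouzeix--Palencia theorem.
\end{proof}

Let $\mathsf R_n(t)$ be the Bayes risk for estimating $\theta$ from $tX+Z$. Apply the lemma with $\mu=B^2\sqrt n$ and $h(y)=\E[\theta_i\mid tX+Z=y]$, for each $i$. By Jensen's inequality, the estimator with coordinates $U_\sigma h(Y)$ has error at most $\mathsf R_n(t)$. Therefore
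\begin{equation}\label{eq:transfer}
\MMSE_n(D)^{1/2}\le\mathsf R_n(e^{-\sigma})^{1/2}+5Be^{-\sigma n}\qquad\text{for }D\ge CB^4n\log^2(2/\sigma).
\end{equation}

To prove \eqref{eq:bayes}, take $\sigma=n^{-3/4}$. The laws of $(\theta,X+Z)$ and $(\theta,tX+Z)$ are within total variation distance $\sigma\mu=o(1)$. So $\mathsf R_n(t)=\MMSE_n(\infty)+o(1)$.

To prove \eqref{eq:upper}, note that $tX+Z$ is the model \eqref{eq:model} for the signal $\sqrt t\,\theta$. In the variable $p=tq$, its potential is
\begin{equation}\label{eq:rescale}
\Psi_t(p)=\Psi(p)+(t^{-2}-1)p^2/4 .
\end{equation}
The minimum of $\Psi_t$ is concave in $t^{-2}$, so the minimizer $p_t$ is unique for all but countably many $t$. Since $\Delta\le B^4/4$, we can choose such a $t=e^{-\sigma}$ with $\Delta/(2B^4)\le\sigma\le\Delta/B^4\le 1/4$. The minimizers of $\Psi$ lie in $[0,B^2]$, and hence
\[
\Psi(p_t)\le\min\Psi+(t^{-2}-1)B^4/4<\Psi(\qA).
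\]
By \eqref{eq:contract} this forces $p_t>\qA+\gamma$. Theorem~\ref{thm:known}(a) gives $\mathsf R_n(t)\to\rho-p_t/t^2\le\rho-\qA-\gamma$, and \eqref{eq:transfer} completes the proof.

\section{Proof of Theorem \ref{thm:main}: Lower bound}\label{sec:lower}

The complex-analytic argument is only accurate at exponential scale, so it cannot be applied directly to $\theta_1$. We apply it to a product of many coordinates, in Sections~\ref{sec:reduction} and~\ref{sec:key}. Section~\ref{sec:one} transfers the result to a single coordinate.

\subsection{Reduction to products of many coordinates}\label{sec:reduction}

We give the estimator some side information. For $h>0$, let $\xi_i=\sqrt h\,(\theta_i,\theta_i^2)+g_i$ with independent $g_i\sim\mathsf N(0,I_2)$. We call $\xi=(\xi_i)_{i\le n}$ the \emph{labels of strength $h$}. Let $\cV(h,D)$ be the space of square-integrable functions that are polynomials of degree at most $D$ in $(Y_{ij})_{i<j}$, with coefficients that are measurable functions of $\xi$. For a multi-index $\beta\in\mathbb N^n$, define
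\[
\Gamma(\beta;h,D):=\sup\big\{\E[\theta^\beta f]^2\;:\;f\in\cV(h,D),\ \E[f^2]\le1\big\}.
\]
We write $\Gamma_k(h,D)$ when $\theta^\beta=\theta_1\cdots\theta_k$.

Suppose that $f$ also depends on data that can be simulated from $\xi$ and independent randomness. Averaging over this randomness gives an element of $\cV(h,D)$ with the same correlation and no larger norm. Hence $\Gamma$ is nondecreasing in $h$. The diagonal of $Y$ can be simulated when $h\ge1/n$, so by symmetry among the coordinates,
\begin{equation}\label{eq:mmse-gamma}
\MMSE_n(D)\ge\rho-\Gamma_1(1/n,D).
\end{equation}

\begin{proposition}\label{prop:key}
For every $B,\gamma,C_0$ there are $c,\eta_0>0$ with the following property. If $\pi\in\cP(B,\gamma)$, $\max\{\Delta,n^{-1/4}\}\le\eta\le\eta_0$, and $D\le cn\log^2(1/\eta)$, then
\[
\Gamma_k(C_0\eta^2,D)\le(\qA+\gamma/2)^k\qquad\text{for all }\ \eta^2n/2\le k\le3\eta^2n .
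\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

In this subsection, $c$ and $C$ denote positive constants that depend only on $B,\gamma,C_0$ and may change from line to line. We take $\eta_0$ small and put $\Lambda:=\log(1/\eta)$. Note that $\eta^2n\ge\eta^{-2}$ is large.

We first condition on a few matrix-vector products, in order to remove the part of $\theta$ that AMP can find. What remains is a Gaussian model with a nearly centered signal. The assumption $\Delta\le\eta$ is used only in part (iv) below.

\begin{lemma}\label{lem:cond}
Fix $K$, and allow $C$ to depend on it. On an enlarged probability space, there is a random variable $\cT$ which determines the labels $\xi$ of strength $C_0\eta^2$, an orthogonal projection $P$ on $\RR^n$, and the matrix $YP$. There is also an event $\cG$, determined by $(\theta,\cT)$, and a constant $r_0>0$, such that the following hold.
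\begin{itemize}
\item[(i)] We have $P^\perp YP^\perp=\sqrt{1-\eta}\,W+\sqrt\eta\,Z^b$, where
\[
W=V+Z^a,\qquad V:=\frac{(P^\perp\theta)(P^\perp\theta)^{\sT}}{\sqrt{(1-\eta)n}} .
\]
Given $(\theta,\cT)$, the matrices $Z^a,Z^b$ are independent standard Gaussian vectors in the space of symmetric matrices on the range of $P^\perp$.
\item[(ii)] $\PP(\cG^c)\le e^{-K\eta^2n}$, and $\|P\theta\|^2/n\le\qA+C\eta$ on $\cG$.
\item[(iii)] Let $\nu$ be the law of $\theta$ given $\cT$. For a second vector $\theta'$, define $V'$ and $\cG'$ accordingly, and let $R:=\ip{P^\perp\theta}{P^\perp\theta'}/n$. Then for $0\le r\le r_0$,
\[
\iint\one_{\cG}\one_{\cG'}\one_{\{r\le|R|\le r_0\}}\,e^{\ip{V}{V'}}\,\nu(d\theta)\nu(d\theta')\le e^{C\eta^2n-cnr^2}.
\]
\item[(iv)] The likelihood ratio $L(W):=\int e^{\ip{V'}{W}-\|V'\|^2/2}\,\nu(d\theta')$ satisfies $\PP(L(W)>e^{C_1\eta n})\le e^{-K\eta^2n}$ for a constant $C_1$.
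\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:cond}. Note that $\ip{V}{V'}=nR^2/(2(1-\eta))$ and $|R|\le B^2$.

Let $f\in\cV(C_0\eta^2,D)$ with $\E[f^2]=1$. Form a tensor $F_0$ of order $k$ as follows. Its entry at distinct indices $(i_1,\dots,i_k)$ is the copy of $f$ obtained from a relabeling that sends $1,\dots,k$ to $i_1,\dots,i_k$. Its other entries are zero, and we normalize so that $\E\|F_0\|^2=1$. Let $F(W):=\E_{Z^b}F_0$. This is a tensor-valued polynomial of degree at most $D$ in $W$, with coefficients determined by $\cT$. With $\bar\theta:=\theta/\sqrt n$,
\begin{equation}\label{eq:tensor}
(1-k/n)^{k/2}\,\big|\E[\theta_1\cdots\theta_kf]\big|\le\big|\E\ip{\bar\theta^{\otimes k}}{F(W)}\big| .
\end{equation}
Hermite expansions in $Z^a$ and in $Z^b$ give, respectively,
\begin{equation}\label{eq:grad}
\E\|\nabla^lF(W)\|^2\le D^l,\qquad\E\|\nabla^lF(W)\|^2\le l!\,\eta^{-l}.
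\end{equation}

Expand $\bar\theta^{\otimes k}=(P\bar\theta+P^\perp\bar\theta)^{\otimes k}$ into $2^k$ orthogonal terms. Let $u$ be the sum of those with at least $j:=\lceil\eps_0k\rceil$ factors $P^\perp\bar\theta$. For any $t\in(0,1)$, the other terms have total squared norm at most $t^{-\eps_0k}(\|P\bar\theta\|^2+tB^2)^k$. Choose $t$ and then $\eps_0$ as small constants. With $u'$ defined from $\theta'$, we obtain
\begin{equation}\label{eq:u}
\|\bar\theta^{\otimes k}-u\|^2\le(\qA+\gamma/4)^k\ \text{ on }\cG,\qquad\|u\|\le B^k,\qquad|\ip{u}{u'}|\le(2B^2)^k|R|^j .
\end{equation}
Define a cutoff and a univariate polynomial of degree at most $D$ by
\[
\chi(\theta,W):=\one_{\cG}\,\one_{\{L(W)\le e^{C_1\eta n}\}},\qquad
\varphi(x):=\E\big[\chi(\theta,W)\,\ip{u}{F(W+xV)}\big].
\]
Fix $K=K(B,\gamma)$ so large that $B^k\PP(\chi=0)^{1/2}\le\gamma^{k/2}$. Then
\begin{equation}\label{eq:split}
\big|\E\ip{\bar\theta^{\otimes k}}{F(W)}\big|\le2(\qA+\gamma/4)^{k/2}+|\varphi(0)| .
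\end{equation}
It remains to bound $\varphi(0)$. We can estimate $\varphi$ directly only to the left of the origin, where the spike is weaker.

\begin{lemma}\label{lem:deriv}
There are constants $a\in(0,1)$ and $A\ge1$ such that, whenever $\Omega\ge1$ and $D\le\Omega^2n$,
\begin{align}
|\varphi(x)|&\le e^{An(\eta^2+x^2)}&&\text{for }x\in\RR,\label{eq:H1}\\
|\varphi^{(l)}(-x)|&\le l!\,\Big(\frac A{\sqrt\eta}\Big)^le^{Anx^2-a\Lambda\eta^2n}+(A\Omega n)^le^{-anx}&&\text{for }A\eta\le x\le\eta^{3/4},\ \ 0\le l\le\eta^{3/4}n.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
Put $\chi_x:=\chi(\theta,W+xV)$ and $\ell_x:=\exp(-x\ip{V}{W-V}-x^2\|V\|^2/2)$. Shifting the Gaussian vector $Z^a$ gives, for real $x$,
\[
\varphi^{(l)}(-x)=\E\big[\chi_x\ell_x\ip{u\otimes V^{\otimes l}}{\nabla^lF(W)}\big].
\]
Since $\E[\ell_x^4]\le e^{Cnx^2}$, the case $l=0$ yields \eqref{eq:H1}.

Let $\theta'$ be an independent sample from the posterior given $(\cT,W)$, and mark with a prime the quantities computed from it. The tensor $\nabla^lF(W)$ is determined by $(\cT,W)$. Conditioning on this pair, and using Cauchy--Schwarz twice together with \eqref{eq:u}, we get
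\begin{align}
|\varphi^{(l)}(-x)|^2&\le\E\|\nabla^lF\|^2\cdot\E\big[\chi_x\chi_x'\ell_x\ell_x'\ip{u}{u'}\ip{V}{V'}^l\big]\nonumber\\
&\le\E\|\nabla^lF\|^2\cdot e^{Cn(\eta^2+x^2)}\,n^l\,\E\big[\chi_x\chi_x'|R|^{2j+4l}\big]^{1/2}.\label{eq:replica}
\end{align}
We bound small and large overlaps separately. In both cases we use $\PP(L(W)<e^{-t})\le e^{-t}$, which holds for every likelihood ratio.

Write $L_\theta:=e^{\ip{V}{W}-\|V\|^2/2}$. Given $\cT$, the triple $(\theta,\theta',W)$ has density $L_\theta L_{\theta'}/L$ with respect to the product of $\nu\otimes\nu$ and the standard Gaussian measure. The Gaussian integral of $L_\theta L_{\theta'}$ is $e^{\ip{V}{V'}}$. Lemma~\ref{lem:cond}(iii) therefore gives
\[
\PP(\cG,\,\cG',\,r\le|R|\le r_0)\le e^{-t}+e^{t+C\eta^2n-cnr^2}.
\]
For large overlaps, let $x\ge0$ and observe that
\[
\frac{L(W+xV)}{L(W)}=\E\big[e^{x\ip{V}{V'}}\mid\theta,\cT,W\big]\ge e^{xnr_0^2/2}\,\PP(|R|>r_0\mid\theta,\cT,W).
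\]
When $\chi_x=1$, the numerator on the left is at most $e^{C_1\eta n}$. Hence
\[
\PP(\chi_x=1,\,|R|>r_0)\le e^{-t}+e^{t+C_1\eta n-xnr_0^2/2}.
\]
Take $t=cnr^2/2$ in the first bound and $t=xnr_0^2/4$ in the second. Integrating over $r$, we find for all $p\ge1$ that
\[
\E\big[\chi_x\chi'_x|R|^p\big]\le e^{C\eta^2n}(Cp/n)^{p/2}+2B^{2p}e^{C_1\eta n-xnr_0^2/4}.
\]
Insert this in \eqref{eq:replica}. We pair the first term with the second bound in \eqref{eq:grad}, and the second term with the first bound:
\[
|\varphi^{(l)}(-x)|\le e^{Cn(\eta^2+x^2)}\bigg\{\Big(\frac{l!\,C^l(j+l)^l}{\eta^l}\Big)^{1/2}\Big(\frac{C(j+l)}n\Big)^{j/4}+(C\Omega n)^le^{C\eta n-cnx}\bigg\}.
\]
Now $(j+l)^l\le l!\,e^{j+l}$. For $l\le\eta^{3/4}n$ we also have $(C(j+l)/n)^{j/4}\le\eta^{j/8}\le e^{-c\Lambda\eta^2n}$, which absorbs all factors $e^{C\eta^2n}$. In the second term, $-cnx$ dominates the other exponents when $A\eta\le x\le\eta^{3/4}$ and $A$ is large. This proves \eqref{eq:H2}.
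\end{proof}

The next lemma is the source of the squared logarithm. Its last step is a quantitative use of the divergence of the logarithmic integral; see \cite{Koo88} for that classical theme.

\begin{lemma}\label{lem:analytic}
Given $a,A$, there are $c,\eta_0>0$ with the following property. Let $n^{-1/4}\le\eta\le\eta_0$ and $\Omega=c\Lambda$. Every polynomial $\varphi$ of degree at most $\Omega^2n$ that satisfies \eqref{eq:H1} and \eqref{eq:H2} has $|\varphi(0)|\le e^{-a\Lambda\eta^2n/2}$.
\end{lemma}

\begin{proof}
Let $x_i:=2^iA\eta$ for $0\le i\le I$, where $I$ is the largest index with $x_I\le\eta^{3/4}$. Put $k_i:=\lceil nx_i/\sqrt\Lambda\rceil$ and $N:=A\Omega n$. Below, $o(\cdot)$ refers to $\eta\to0$, uniformly in $i$ and $n$. We have $x_I^2=o(x_0)$, and
\begin{equation}\label{eq:elem}
\sum_{l\le k_i}\frac{(2Nx_i)^l}{l!}\le\Big(\frac{2eNx_i}{k_i}\Big)^{k_i}=e^{o(nx_i)},\qquad
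k_i!\Big(\frac{2A}{\sqrt\eta}\Big)^{k_i}\le(2\eta^{1/4}N)^{k_i}\le N^{k_i}e^{-nx_i}.
\end{equation}
Let $\varphi_0$ be the Taylor polynomial of $\varphi$ at $-x_I$ of degree $k_I-1$, and let $\varphi_1:=\varphi-\varphi_0$. Differentiate $\varphi_0$ term by term and use \eqref{eq:H2}. For $|x|\le x_I$ and $l\ge0$ this gives
\[
|\varphi_0^{(l)}(x)|\le2\,l!\,(2A/\sqrt\eta)^le^{Anx_I^2}+N^le^{-anx_I+o(nx_I)} .
\]
In particular, by \eqref{eq:elem},
\begin{equation}\label{eq:phi0}
|\varphi_0(x)|\le e^{o(nx_0)},\qquad|\varphi_0^{(k_i)}(x)|\le N^{k_i}e^{-anx_i+o(nx_i)}\qquad\text{for }|x|\le x_I .
\end{equation}

\emph{Step 1: $\varphi_1$ decays to the left of the origin.} We show by downward induction on $i$ that
\begin{equation}\label{eq:induct}
|\varphi_1^{(l)}(-x_i)|\le N^le^{-anx_i/2}\qquad\text{for }l<k_i .
\end{equation}
For $i=I$ these derivatives vanish. Assume \eqref{eq:induct} for some $i\ge1$. On $[-x_i,-x_{i-1}]$, the bounds \eqref{eq:H2}, \eqref{eq:elem} and \eqref{eq:phi0} give $|\varphi_1^{(k_i)}|\le N^{k_i}e^{-anx_i/2+o(nx_i)}$. By Taylor's formula at $-x_i$ and \eqref{eq:elem}, on the same interval,
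\[
|\varphi_1^{(l)}|\le N^le^{-anx_i/2+o(nx_i)}\le N^le^{-anx_i/4}\qquad\text{for }l<k_i .
\]
Since $x_i=2x_{i-1}$, this proves \eqref{eq:induct} for $i-1$. It also shows that
\begin{equation}\label{eq:decay}
|\varphi_1(-x)|\le e^{-anx/4}\qquad\text{for }x_0\le x\le x_I .
\end{equation}

\emph{Step 2: $\varphi_0(0)$ is small.} Apply Taylor's formula to $\varphi_0$ at $-x_0$, with remainder of order $k_0$. The derivatives $\varphi_0^{(l)}=\varphi^{(l)}-\varphi_1^{(l)}$ at $-x_0$ are bounded by \eqref{eq:H2} and \eqref{eq:induct}, and the remainder by \eqref{eq:phi0}. Thus
\[
|\varphi_0(0)|\le2e^{A^3\eta^2n-a\Lambda\eta^2n}+e^{-anx_0/2+o(nx_0)} .
\]

\emph{Step 3: $\varphi_1(0)$ is small.} By the extremal property of Chebyshev polynomials, a polynomial of degree $d$ that is bounded by $1$ on $[-b,b]$ is bounded by $(2|x|/b)^d\le(1+x^2/b^2)^d$ at real points $|x|\ge b$. Apply this to $\varphi$ with $b=\Omega$, using \eqref{eq:H1}, and to $\varphi_0$ with $b=x_I$, using \eqref{eq:phi0}. Together with \eqref{eq:decay}, this shows that $g:=n^{-1}\log|\varphi_1|$ satisfies, for all real $t$,
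\[
g(t)\le x_0+3A\Omega^2\log\Big(1+\frac{t^2}{\Omega^2}\Big)+x_I\log\Big(1+\frac{t^2}{x_I^2}\Big)-\frac a4|t|\,\one_{[-x_I,-x_0]}(t).
\]
Since $\varphi_1$ is a polynomial, $g$ is at most its Poisson integral in each half-plane. Let $z=x+iy$ with $|z|=x_0$ and $y\neq0$. The Poisson integral of $\log(1+t^2/b^2)$ at $z$ equals $\log\big((x^2+(b+|y|)^2)/b^2\big)\le2x_0/b$. The Poisson kernel at $t$ is at least $|y|/(4\pi t^2)$ when $|t|\ge x_0$. Hence
\[
g(z)\le(3+6A\Omega)x_0-\frac{a|y|}{16\pi}\log\frac{x_I}{x_0}.
\]
Average over the circle $|z|=x_0$. Since $g$ is subharmonic and $\log(x_I/x_0)\ge\Lambda/5$,
\[
g(0)\le\Big(3+6A\Omega-\frac{a\Lambda}{40\pi^2}\Big)x_0\le-x_0 ,
\]
provided $c$ and $\eta_0$ are small. As $\Lambda\eta^2=o(x_0)$, Steps 2 and 3 prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $D\le c^2\Lambda^2n$, with $c$ from Lemma~\ref{lem:analytic}. By Lemmas~\ref{lem:deriv} and~\ref{lem:analytic}, $|\varphi(0)|\le e^{-a\Lambda k/6}\le\gamma^{k/2}$ when $\eta_0$ is small. Then \eqref{eq:tensor} and \eqref{eq:split} give
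\[
\Gamma_k(C_0\eta^2,D)\le9(1-3\eta^2)^{-k}(\qA+\gamma/4)^k\le(\qA+\gamma/2)^k .\qedhere
\]
\end{proof}

\subsection{From many coordinates to one}\label{sec:one}

We now delete coordinates one at a time. A deleted coordinate is replaced by a random number of new ones, according to a branching rule that reproduces state evolution. This is close in spirit to the recursive certificate of \cite{FJSW26} and to the auxiliary channel of \cite{Li26}. We formulate it as an inequality between the quantities $\Gamma$, so that the recursion can be stopped as soon as Proposition~\ref{prop:key} applies. Let $\beta^-$ denote $\beta$ with its first entry set to zero, and let $|\beta|:=\sum_i\beta_i$.

\begin{lemma}\label{lem:remove}
For all $\beta,h,D$,
\begin{equation}\label{eq:reveal}
\Gamma(\beta;h,D)\le B^{2\beta_1}\,\Gamma(\beta^-;h+B^2/n,D).
\end{equation}
Moreover, for $q\in[\gamma,4B^2]$ and $\eps>0$ there are numbers $0\le p_l\le C_\eps^{l+1}/l!$, with $\sum_{l\ge0}p_lq^l\le\SE(q)+\eps$, for which the following holds. If $\beta_1=1$, $h\le h_\eps$ and $\tau\in(0,1)$, then
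\begin{equation}\label{eq:branch}
\Gamma(\beta;h,D)\le\sum_{l=0}^D\frac{p_l}{(1-\tau)^l}\,\E\,\Gamma\Big(\beta^-+e_{J_1}+\dots+e_{J_l};\,h+\frac{B^2}{\tau n},\,D-l\Big),
\end{equation}
where $J_1,J_2,\dots$ are i.i.d.\ uniform on $\{2,\dots,n\}$. The constants $C_\eps,h_\eps>0$ depend only on $B,\gamma,\eps$.
\end{lemma}

The proof is in Appendix~\ref{app:remove}. By symmetry, both inequalities can be applied at any coordinate. We deduce \eqref{eq:lower} in two steps.

\paragraph{A first bound.} Let $q_1:=\qA+\gamma/2$, so that $\SE(q_1)\le q_1-\gamma^2/2$ by \eqref{eq:contract}. Apply Lemma~\ref{lem:remove} at $q_2:=q_1+\gamma^2/8$ with $\eps=\gamma^2/8$. Then $\sum_lp_lq_2^l\le q_1-\gamma^2/4$. Define $\tau$ by $(1-\tau)q_2=(q_1+q_2)/2$. Introduce the weights
\[
w(\beta):=\prod_{i\le n}w_{\beta_i},\qquad w_0:=1,\qquad w_1:=q_1,\qquad w_m:=(2B^4/\gamma)^m\ \text{ for }m\ge2 .
\]
Let $\zeta:=1-\gamma^2/(16B^2)$. For a small parameter $\eta\ge n^{-1/4}$, put $k_*:=\lceil\eta^2n\rceil$ and $h_t:=\eta^2+tB^2/(\tau n)$. Let $t_*$ be the least integer with $\zeta^{t_*}(B^2/\gamma)^{2k_*}\le1$. There is $C_0=C_0(B,\gamma)$ such that $h_{t_*}+2k_*B^2/n\le C_0\eta^2$. Take $\eta_0$ from Proposition~\ref{prop:key} for this $C_0$, decreasing it below when needed.

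Suppose first that $\Delta\le\eta_0$, and let $\eta:=\max\{\Delta,n^{-1/4}\}$. Then $D_*(n)\le25n\log^2(1/\eta)$. So if $c$ is small and $n$ is large, Proposition~\ref{prop:key} applies to $D=D_n$. Define
\[
M_t:=\max_{|\beta|\le2k_*}\Gamma(\beta;h_t,D)/w(\beta).
\]
Taking $\beta=0$ shows $M_t\ge1$, and the trivial bound $\Gamma\le B^{2|\beta|}$ shows $M_t\le(B^2/\gamma)^{2k_*}$. We claim that
\begin{equation}\label{eq:recursion}
M_t\le\max\{1,\zeta M_{t+1}\}\qquad\text{for }t<t_* .
\end{equation}

Consider $k_*\le|\beta|\le2k_*$. If at least $|\beta|/2$ entries of $\beta$ equal $1$, remove the other nonzero entries by \eqref{eq:reveal} and apply Proposition~\ref{prop:key}. Otherwise $B^{2|\beta|}\le w(\beta)$. In both cases $\Gamma(\beta;h_t,D)\le w(\beta)$.

Next consider $0<|\beta|<k_*$, say with $\beta_1\ge1$. If $\beta_1\ge2$, then \eqref{eq:reveal} gives $\Gamma/w\le M_{t+1}/4$. If $\beta_1=1$, we use \eqref{eq:branch}. Adding $e_J$ multiplies $w$ by $q_1$ if the $J$-th entry was zero, and by at most a constant otherwise. So for $l\le k_*$ and $\eta_0$ small,
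\[
\E\,w(\beta^-+e_{J_1}+\dots+e_{J_l})\le(q_1+C\eta^2)^l\,w(\beta^-)\le\big((1-\tau)q_2\big)^l\,w(\beta)/q_1 .
\]
These terms contribute at most $(1-\gamma^2/(4q_1))M_{t+1}$ to $\Gamma/w$. The terms with $l>k_*$ contribute at most $\sum_{l>k_*}C^l/l!=o(1)$. Since $q_1\le2B^2$, this proves \eqref{eq:recursion}.

By the choice of $t_*$ we get $M_0=1$. Hence, for each fixed $k$ and all large $n$,
\begin{equation}\label{eq:first}
\Gamma_k(\eta^2,D_n)\le q_1^k .
\end{equation}
If $\Delta>\eta_0$, take $\eta=\eta_0$. For $c$ small we then have $D_n\le k_*/2$. Repeat the argument with $M_t$ defined as a maximum over pairs $(\beta,D)$ with $|\beta|+D<k_*$. Neither \eqref{eq:reveal} nor \eqref{eq:branch} increases $|\beta|+D$, so Proposition~\ref{prop:key} is not needed, and \eqref{eq:first} holds again.

\paragraph{Descent to the fixed point.} Define $\Gamma_k^\infty:=\sup_{M\ge1}\limsup_{n\to\infty}\Gamma_k(M/n,D_n)$. By \eqref{eq:first}, $\Gamma_k^\infty\le q_1^k$ for all $k\ge0$.

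Suppose that $\Gamma_k^\infty\le q^k$ for all $k$, for some $q\in[\qA,q_1]$. Take $(p_l)$ from Lemma~\ref{lem:remove} for this $q$ and any $\eps>0$. For fixed $l$, the indices $J_1,\dots,J_l$ are distinct and larger than $k$ with probability tending to one. Letting $n\to\infty$ and then $\tau\to0$ in \eqref{eq:branch}, dominated convergence gives
\[
\Gamma^\infty_k\le\sum_{l\ge0}p_l\,\Gamma^\infty_{k-1+l}\qquad\text{for }k\ge1 .
\]
Induction on $i$ now yields $\Gamma^\infty_k\le(\SE(q)+\eps)^iq^{k-i}$ for all $k\ge i$. Taking $i=k$ and $\eps\to0$, we obtain $\Gamma^\infty_k\le\SE(q)^k$ for all $k$.

By \eqref{eq:contract}, the iterates of $\SE$ started at $q_1$ decrease to $\qA$. Therefore $\Gamma^\infty_k\le\qA^k$ for all $k$. The case $k=1$ and \eqref{eq:mmse-gamma} give \eqref{eq:lower}. This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma \ref{lem:cond}}\label{app:cond}

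We use Gaussian conditioning followed by a conditional moment computation, a strategy due to Bolthausen \cite{Bol14,Bol19}. Our iteration is told its own overlaps with $\theta$, up to rounding. This keeps the error bounds independent of the number of steps.

We call a statement involving unspecified constants \emph{likely} if, for each $K$, the constants can be chosen so that it fails with probability at most $e^{-K\eta^2n}$.

\subsection{Construction and proof of (i)}

Let $S:=\lceil\gamma^{-1}\log(B^2/\eta)\rceil+1$. Start from $q_0=0$ and $m^0=\E[\Theta]\one$. For $s=1,\dots,S$, choose a unit vector $v_s$ orthogonal to $v_1,\dots,v_{s-1}$ such that $m^{s-1}\in\mathrm{span}(v_1,\dots,v_s)$. Let $P_s$ be the projection onto this span. Let $a_s$ be $\ip{\theta}{v_s}/\sqrt n$ rounded to the grid $\eta^2\mathbb Z$. With fresh vectors $g_s\sim\mathsf N(0,I_n)$, define
\begin{gather*}
z_s:=P_s^\perp Yv_s+a_s\sqrt n\sum_{r\le s}a_rv_r+P_sg_s,\qquad d_s:=v_s^{\sT}Yv_s,\\
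q_s:=\sum_{r\le s}a_r^2,\qquad y^s:=\sum_{r\le s}a_rz_r,\qquad m^s:=f_{q_s}(y^s),
\end{gather*}
where $f_q$ acts entrywise. Set $\cT:=(\xi,(a_s,z_s,d_s)_{s\le S})$ and $P:=P_S$. By induction on $s$, $\cT$ determines $v_s$ and $Yv_s$.

Condition on $\theta$, $\xi$ and the first $s-1$ steps. By induction and rotational invariance, $P_{s-1}^\perp ZP_{s-1}^\perp$ is standard Gaussian. So its three parts $v_s^{\sT}Zv_s$, $P_s^\perp Zv_s$ and $P_s^\perp ZP_s^\perp$ are independent, and the last one is again standard Gaussian. Splitting $P^\perp ZP^\perp=\sqrt{1-\eta}\,Z^a+\sqrt\eta\,Z^b$ proves (i).

Under the same conditioning, $z_s\sim\mathsf N(a_s\theta+\mathsf e_s,I_n)$ and $d_s\sim\mathsf N(\sqrt n\,a_s^2+\mathsf e_s',2)$ are independent. The rounding errors satisfy $\|\mathsf e_s\|+|\mathsf e_s'|\le C\eta^2\sqrt{Sn}$.

\subsection{Comparison with a product model and proof of (ii)}

Define another law $\PP_0$ for $(\theta,\cT)$. Under $\PP_0$, the vector $a$ is uniform on $\mathcal A:=\{a\in(\eta^2\mathbb Z)^S:\|a\|\le B+1\}$ and independent of $\theta\sim\pi^{\otimes n}$. The errors $\mathsf e_s,\mathsf e_s'$ are set to zero, and the labels are pure noise. The conditional law of $\theta$ given $\cT$ is then the product measure
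\[
\nu_0(d\theta)\propto e^{\ip{y^S}{\theta}-q_S\|\theta\|^2/2}\,\pi^{\otimes n}(d\theta),
\]
whose mean is $m^S$. Almost surely under $\PP$, the density $d\PP/d\PP_0$ equals $|\mathcal A|$ times a product of Gaussian likelihood ratios. Integrating these in reverse order gives
\[
\E\Big[\frac{d\PP}{d\PP_0}\Big]\le|\mathcal A|\exp(CS^2\eta^4n+C\eta^2n)\le e^{C\eta^2n}.
\]
By Cauchy--Schwarz, statements that are likely under $\PP_0$ are likely under $\PP$. Also, $d\nu/d\nu_0$ is the ratio of $d\PP/d\PP_0$ to the corresponding density for $\cT$ alone. Apply Markov's inequality to the numerator and to the reciprocal of the denominator. This shows that, under $\PP$, it is likely that
\begin{equation}\label{eq:dens}
\frac{d\nu}{d\nu_0}(\theta)\le e^{C\eta^2n}.
\end{equation}

Under $\PP_0$ and given $a$, the tuples $(\theta_i,z_{1,i},\dots,z_{S,i})$ are i.i.d.\ over $i$. By Hoeffding's inequality for sub-Gaussian sums and \eqref{eq:scalar}, the following are likely, simultaneously for $s\le S$:
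\begin{gather}
\frac{\|\theta\|^2}n=\rho+O(\eta),\qquad\frac{\|m^s\|^2}n=\SE(q_s)+O(\eta),\qquad\|P_s(\theta-m^{s-1})\|\le C\eta\sqrt n,\label{eq:lln1}\\
\frac{\|m^S-m^{S-1}\|^2}n=\SE(q_S)-\SE(q_{S-1})+O(\eta),\qquad\frac1n\sum_{i}\Var_{\nu_0}(\theta_i)^2=\SE'(q_S)+O(\eta),\label{eq:lln2}\\
\frac1n\log\frac{d\nu_0}{d\pi^{\otimes n}}(\theta)=\frac{\rho q_S}2-\psi(q_S)+O(\eta).\label{eq:lln3}
\end{gather}
For the last bound in \eqref{eq:lln1}, condition on $a,z_1,\dots,z_{s-1}$. Then $P_s$ is fixed, and $\theta-m^{s-1}$ has independent, bounded, centered entries. The bound follows by a union bound over a net of size $5^s$.

Let $\cG$ be the event that \eqref{eq:dens}--\eqref{eq:lln3} hold and that each $a_s$ is the rounding of $\ip{\theta}{v_s}/\sqrt n$. It is likely under $\PP$. Since $P_sm^{s-1}=m^{s-1}$, on $\cG$ we have
\[
q_s=\|P_s\theta\|^2/n+O(\eta)=\SE(q_{s-1})+O(\eta).
\]
By \eqref{eq:contract} and induction, $q_s\le\qA+C\eta$ and $|q_s-\qA|\le(1-\gamma)^sB^2+C\eta$. So $q_{S-1}$, $q_S$ and $\|P\theta\|^2/n$ all equal $\qA+O(\eta)$. This proves (ii).

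\subsection{Proof of (iii)}

We may assume that, for the given $\cT$, the event $\cG$ holds for some $\theta$. On $\cG\cap\cG'$, by \eqref{eq:lln1},
\[
R=\ip{\theta-m^{S-1}}{\theta'-m^{S-1}}/n+O(\eta).
\]
Under $\nu_0\otimes\nu_0$, this inner product is a sum of independent bounded variables. By \eqref{eq:lln2}, its mean is $\|m^S-m^{S-1}\|^2=O(\eta n)$, and its variance is $n(\SE'(q_S)+O(\eta))\le(1-\gamma/2)n$. Bernstein's inequality and \eqref{eq:dens} show that, for a small constant $r_0$ and all $r\le r_0$,
\[
(\nu\otimes\nu)(\cG,\,\cG',\,|R|\ge r)\le e^{C\eta^2n-(1+\gamma/4)n(r-C\eta)_+^2/2}\le e^{C'\eta^2n-(1+\gamma/8)nr^2/2}.
\]
Recall that $\ip{V}{V'}=nR^2/(2(1-\eta))$. Summing over intervals of length $\eta^2$ for $|R|$ gives (iii).

\subsection{Proof of (iv)}

Write $X_x:=xx^{\sT}/\sqrt n$ and $\mathcal Z:=\int e^{\ip{X_x}{Y}-\|X_x\|^2/2}\pi^{\otimes n}(dx)$. We first show that it is likely that
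\begin{equation}\label{eq:free}
\log\mathcal Z\le-n\min\Psi+C\eta n .
\end{equation}
The argument is that of El Alaoui and Krzakala \cite{EK18}; we repeat it to obtain this error term.

Fix $\theta$ and $r\in\eta\mathbb Z$ with $|r|\le B^2+1$, and put $q=|r|$. Let $\mathcal Z_r$ be the part of the integral where $|\ip{x}{\theta}/n-r|\le\eta$. There $\ip{X_x}{X}\le r\ip{x}{\theta}-nr^2/2+n\eta^2/2$. With $g\sim\mathsf N(0,I_n)$, replace the rest of the exponent by
\[
\sqrt t\,\ip{X_x}{Z}-\frac t2\|X_x\|^2+\sqrt{(1-t)q}\,\ip{g}{x}-\frac{(1-t)q}2\|x\|^2,\qquad t\in[0,1].
\]
By Gaussian integration by parts, the $t$-derivative of the expected logarithm of the integral is $\frac n4\E[q^2-(\ip{x}{x'}/n-q)^2]\le nq^2/4$. Here $x,x'$ are independent samples from the interpolating Gibbs measure. Dropping the constraint at $t=0$, we obtain
\[
\E_Z\log\mathcal Z_r\le\sum_{i\le n}\phi_r(\theta_i)-\frac{nq^2}4+\frac{n\eta^2}2,\qquad
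\phi_r(\vartheta):=\E\log\int e^{x(r\vartheta+\sqrt qG)-qx^2/2}\pi(dx).
\]
If $r\ge0$, then $\E\phi_r(\Theta)=\psi(q)$. If $r<0$, then $\psi(q)-\E\phi_r(\Theta)$ is the relative entropy between the laws of $G-\sqrt q\Theta$ and $G+\sqrt q\Theta$, so it is nonnegative. The function $\phi_r$ is bounded on $[-B,B]$, and $\log\mathcal Z_r$ is $B^2\sqrt n$-Lipschitz in $Z$. Hoeffding's inequality, Gaussian concentration and a union bound over $r$ now give \eqref{eq:free}.

Let $\mu_Y$ be the law of $\theta$ given $Y$, and let $\mu$ be its law given $(\cT,W)$. Then $\mu$ is also its law given $(\cT,W,Z^b)$, and these variables determine $Y$. Hence the ratio of $d\mu_Y/d\pi^{\otimes n}$ to $d\mu/d\pi^{\otimes n}$, evaluated at $\theta$, has expectation at most one. Using Markov's inequality and \eqref{eq:free}, it is likely that
\[
\log\frac{d\mu}{d\pi^{\otimes n}}(\theta)\ge\ip{X}{Y}-\frac{\|X\|^2}2-\log\mathcal Z-C\eta^2n\ge n\Big(\frac{\rho^2}4+\min\Psi-C\eta\Big).
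\]
It is also likely that $\ip{V}{W}-\|V\|^2/2=n(\rho-\qA)^2/4+O(\eta n)$. Combining these facts with Bayes' formula, \eqref{eq:dens} and \eqref{eq:lln3}, it is likely that
\begin{align*}
\log L(W)&=\ip{V}{W}-\frac{\|V\|^2}2+\log\frac{d\nu}{d\pi^{\otimes n}}(\theta)-\log\frac{d\mu}{d\pi^{\otimes n}}(\theta)\\
&\le n\Big(\frac{(\rho-\qA)^2}4+\frac{\rho\,\qA}2-\psi(\qA)-\frac{\rho^2}4-\min\Psi+C\eta\Big)=n(\Delta+C\eta).
\end{align*}
Since $\Delta\le\eta$, this proves (iv).

\section{Proof of Lemma \ref{lem:remove}}\label{app:remove}

Given $(\theta_1,\xi_1)$, the entry $Y_{1j}$ is a Gaussian observation of $\theta_j$ with signal-to-noise ratio at most $B^2/n$. It can be simulated, jointly with $\xi_j$, from a label of strength $h+B^2/n$. Conditioning on $(\theta_1,\xi_1)$ therefore gives \eqref{eq:reveal}.

\subsection{A scalar identity}

Let $\xi$ be a label of strength $h_\eps$ for $\Theta$. We construct functions $b_l=b_l(\Theta,\xi)$, with $|b_l|\le C^{l+1}$ for a constant $C=C(B,\gamma,\eps)$, such that for every polynomial $g$,
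\begin{equation}\label{eq:identity}
\E[\Theta g(\Theta)\mid\xi]=\sum_{l\ge0}\frac1{l!}\E[b_l\,g^{(l)}(\Theta)\mid\xi],\qquad\text{and}\qquad\sum_{l\ge0}\frac{\E[b_l^2]}{l!}q^l\le\SE(q)+\eps .
\end{equation}
We then set $p_l:=\E[b_l^2]/l!$. In terms of $b(z):=\sum_lb_lz^l/l!$, the first condition says that $\E[b(z)e^{\Theta z}\mid\xi]=\E[\Theta e^{\Theta z}\mid\xi]$. The sum in the second is $\E|b(\sqrt q\,\omega)|^2$, where $\omega$ is an independent standard complex Gaussian.

Let $q_+:=q+\eps/(4B^4)$ and $m:=\E[\Theta\mid\Theta+G/\sqrt{q_+},\xi]$. The derivatives of $\E[m^2]$ in $q_+$ and in $h_\eps$ are expected sums of squared posterior covariances, bounded by $B^4$ and $2B^6$. So $h_\eps:=\eps/(8B^6)$ gives $\E[m^2]\le\SE(q)+\eps/2$.

Put $b_l^0:=q_+^{-l/2}\E[m\,\mathrm{He}_l(G)\mid\Theta,\xi]$, where $\mathrm{He}_l$ is the monic Hermite polynomial. By Parseval's identity,
\[
\sum_l(b_l^0)^2q_+^l/l!=\E[m^2\mid\Theta,\xi]\le B^2 .
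\]
Given $g$, let $\tilde g$ be the polynomial with $\E\,\tilde g(t+G/\sqrt{q_+})=g(t)$. Then
\[
\E[\Theta g(\Theta)\mid\xi]=\E\big[m\,\tilde g(\Theta+G/\sqrt{q_+})\mid\xi\big],\qquad
\tilde g(\Theta+G/\sqrt{q_+})=\sum_l\frac{g^{(l)}(\Theta)}{l!\,q_+^{l/2}}\mathrm{He}_l(G).
\]
So $(b^0_l)$ satisfies \eqref{eq:identity}, with $\eps/2$ in place of $\eps$.

To obtain the growth bound, truncate and correct. With $b^1(z):=\sum_{l\le l_0}b_l^0z^l/l!$, define
\[
b(z):=b^1(z)+e^{-\Theta z}\,\E\big[(\Theta-b^1(z))e^{\Theta z}\mid\xi\big].
\]
The first condition in \eqref{eq:identity} holds by construction. We have $|b(z)|\le C(1+|z|)^{l_0}e^{2B|z|}$, so Cauchy's estimates give $|b_l|\le C^{l+1}$. In the correction term, $\Theta-b^1(z)$ may be replaced by $\sum_{l>l_0}b^0_lz^l/l!$. By Cauchy--Schwarz,
\[
|b(z)-b^1(z)|^2\le B^2e^{4B|z|}\sum_{l>l_0}\frac{(|z|^2/q_+)^l}{l!} .
\]
Since $q<q_+$, the expectation of the right side at $z=\sqrt q\,\omega$ tends to zero as $l_0\to\infty$, uniformly in $q\le4B^2$ and in $\pi$. Thus the second condition holds for a large $l_0=l_0(B,\gamma,\eps)$.

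\subsection{Deleting a coordinate}

Let $f\in\cV(h,D)$ with $\E[f^2]\le1$. As $h\le h_\eps$, we may assume that the first label has strength $h_\eps$. Write $\theta_-:=(\theta_j)_{j\ge2}$ and split the first row as
\[
(Y_{1j})_{j\ge2}=y+\sqrt{1-\tau}\,z',\qquad y:=\theta_1\theta_-/\sqrt n+\sqrt\tau\,z,
\]
with $z,z'$ independent standard Gaussian vectors. For a multi-index $\alpha$ on $\{2,\dots,n\}$, let $f_\alpha:=\E_{z'}\partial^\alpha f$, where the derivative is in the first row. Parseval's identity in $z'$ gives
\begin{equation}\label{eq:parseval}
\sum_\alpha(1-\tau)^{|\alpha|}\,\E[f_\alpha^2]/\alpha!\le1 .
\end{equation}
Fix $\theta_-$, $\xi$ and $(Y_{ij})_{2\le i<j}$. The conditional law of $\theta_1$ is then its law given $\xi_1$, and $\E_{z,z'}f$ is a polynomial $g(\theta_1)$ with
\[
\frac{g^{(l)}(\theta_1)}{l!}=n^{-l/2}\sum_{|\alpha|=l}\frac{\theta^\alpha\,\E_zf_\alpha}{\alpha!}.
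\]
By \eqref{eq:identity},
\[
\E[\theta^\beta f]=\sum_\alpha\frac{n^{-|\alpha|/2}}{\alpha!}\,\E\big[b_{|\alpha|}(\theta_1,\xi_1)\,\theta^{\beta^-+\alpha}f_\alpha\big].
\]
Given $(\theta_1,\xi_1)$, the function $f_\alpha$ has degree at most $D-|\alpha|$ in the remaining matrix entries. Its coefficients depend on $y$ and the remaining labels, which can be simulated from labels of strength $h':=h+B^2/(\tau n)$. So the square of the last expectation is at most $\E[b_{|\alpha|}^2]\,\Gamma(\beta^-+\alpha;h',D-|\alpha|)\,\E[f_\alpha^2]$. Cauchy--Schwarz and \eqref{eq:parseval} give
\[
\E[\theta^\beta f]^2\le\sum_{l\le D}\frac{p_l}{(1-\tau)^l}\sum_{|\alpha|=l}\frac{l!}{\alpha!\,n^l}\,\Gamma(\beta^-+\alpha;h',D-l).
\]
Since $l!/(\alpha!\,n^l)\le\PP(e_{J_1}+\dots+e_{J_l}=\alpha)$, this proves \eqref{eq:branch}.

\section{Proof of Corollary \ref{cor:family}}

By continuity and the implicit function theorem, the priors with $s$ near $s_0$ lie in a common class $\cP(B,\gamma)$. By Theorem~\ref{thm:main}, it suffices to show that $\Delta$ is of order $s-s_0$.

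Let $\Psi$ be the potential at $s_0$, with minimizers $\qA<q^+$. The potential at $s$ is $\Psi_t$ from \eqref{eq:rescale}, with $t=s/s_0>1$. Its smallest stationary point $p_*$ tends to $\qA$ as $t\to1$, and minimizes $\Psi_t$ on a fixed neighborhood of $\qA$. Therefore
\[
\tfrac14(1-t^{-2})\big((q^+)^2-p_*^2\big)\le\Psi_t(p_*)-\Psi_t(q^+)\le\Delta\le\Psi_t(\qA)-\min\Psi_t\le C(t-1),
\]
as required.

For the example, let $p=1/200$ and parametrize the prior as $\sqrt{s/p}\cdot\mathrm{Bernoulli}(p)$, so that $\rho=s$. The posterior probability of the nonzero value is at most $p/(1-p)$ times the likelihood ratio. Its second moment is thus at most $p^2e^{qs/p}/(1-p)$. This gives
\[
\SE(q)\le\frac{sp\,e^{qs/p}}{1-p},\qquad\SE'(q)\le\frac{s^2e^{qs/p}}{1-p}.
\]
For $s\le1/2$, $\SE$ therefore maps $[0,p/s]$ into itself with slope below $0.7$. So $\qA\le p/s$ is stable and continuous in $s$.

We have $\Psi(q)=q^2/4-sq/2+I(q)$, where the scalar mutual information $I(q)$ lies between $0$ and the entropy $H(p)<0.032$. At $s=1/2$, this gives $\Psi(\qA)\ge-p/2$ and $\Psi(1/2)\le-1/16+0.032$, so $\Delta>0$. For small $s$, $\Psi$ is convex and $\Delta=0$. Let $s_0$ be the largest $s\le1/2$ with $\Delta=0$. For $s$ slightly above $s_0$, the minimizers of $\Psi$ exceed $\qA+\gamma$ by \eqref{eq:contract}. Any limit point of them as $s\downarrow s_0$ is a second minimizer at $s_0$.

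\end{document}
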